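\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}

\title{A necessary and sufficient graphical criterion for robust non-oscillation in regulatory networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the signed interaction graphs that exclude oscillation for all kinetics and all forms of self-regulation. They are exactly the graphs in which every strongly connected component is a spider (a tree with at most one branch vertex) whose edges are positive feedback loops of length two. On such a spider every bounded solution approaches the set of steady states. This extends Smillie's theory of tridiagonal systems to the largest possible class of graphs. Every other graph carries a periodic solution. This includes each tree with two branch vertices, even when all Jacobians have real spectrum. We deduce an exact test for the robust non-oscillation of regulatory networks of two-state proteins. We also obtain a sufficient test for stoichiometric networks, which covers multistable networks that no second-compound criterion can handle.
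\end{abstract}

\section{Introduction}
The wiring of a biological interaction network (BIN) is usually much better known than its kinetics. One therefore wants to know which wirings make oscillation impossible whatever the kinetics. Angeli, Al-Radhawi and Sontag \cite{AAS} called this property \emph{robust non-oscillation}. They gave a sufficient condition for it by combining Muldowney's second additive compound \cite{Muld} with piecewise linear Lyapunov functions, and they asked for multistable networks with the property. Second-compound methods do give convergence in multistable systems \cite{LM,Ofir}. However, they require areas to contract, so they fail as soon as a steady state has two unstable directions. Methods that exclude Hopf bifurcations \cite{ABP,Vassena} are local, and do not exclude periodic solutions.

For the signed interaction graph, that is, the sign pattern of the Jacobian, several partial answers are classical. Without a negative cycle there is no attracting periodic orbit \cite{Hirsch,Gouze,Snoussi}, although unstable ones may exist. Smillie \cite{Smillie} proved that all bounded solutions converge if the graph is a path whose edges are positive two-cycles; see also \cite{Smith,FG99,MS}. Beyond paths, the convergence theorems known to us constrain the form of the equations. Fiedler and Gedeon \cite{FG98} treat trees with additive coupling, in which each node sends a single output function to all of its neighbors. Grossberg \cite{Gross} treats scalar units that compete through one common signal.

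We give the complete answer when the kinetics and the self-regulation of each node are unrestricted. The dividing line runs through the class of trees: one branch vertex never allows oscillation, and two always do. To our knowledge both halves of this statement are new. The proof of the first half compares a solution with a two-parameter family of stationary profiles on each branch, at a time when the central variable is maximal. Such comparisons go back to Matano \cite{Matano}, and shooting is used for tridiagonal systems in \cite{FG99}. The proof of the second half is an explicit construction.

\subsection{Motivating example: binding of self-regulated species}
Consider three autocatalytic species, two of which bind to form the third:
\begin{equation}\label{ex}
\emptyset\rightleftharpoons X_i,\quad 2X_i\rightleftharpoons 3X_i\quad(i=1,2,3),\qquad X_1+X_2\rightleftharpoons X_3 .
\end{equation}
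This network can have eight stable steady states and a repelling one. Its Jacobian has negative cycles, so it is not cooperative with respect to any orthant. We will see that it cannot oscillate for any admissible kinetics. This remains true when each $X_i$ is exchanged along a chain of compartments, each with its own local kinetics.

Section II states the characterization. Section III proves convergence on spiders, and Section IV constructs periodic solutions on all other graphs. Section V translates the results to BINs, Section VI gives examples, and Section VII lists what remains open.

\section{Non-oscillatory interaction graphs}
\subsection{Definitions and notation}
Let $G$ be a directed graph on $\{1,\dots,n\}$ without loops or parallel arcs, with a sign on each arc. An \emph{open box} is a product of open intervals. We write $\F(G)$ for the class of systems $\dot x=f(x)$, with $f$ of class $C^1$ on an open box, such that for $j\ne i$ and all $x$,
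\[
\frac{\partial f_i}{\partial x_j}(x)\ \begin{cases}>0&\text{if } j\to i\text{ is a positive arc},\\ <0&\text{if } j\to i\text{ is a negative arc},\\ =0&\text{if there is no arc } j\to i.\end{cases}
\]
Nothing is assumed about $\partial f_i/\partial x_i$. A solution is \emph{bounded} if it stays in a compact subset of the box for $t\ge0$. It is \emph{recurrent} if it is bounded and its initial state belongs to its $\omega$-limit set.

\begin{definition}\label{nonosc}
A system is non-oscillatory if all of its recurrent solutions are constant.
\end{definition}
This excludes periodic, quasiperiodic and recurrent chaotic motion. Unlike the definition in \cite{AAS}, it does not count a closed curve of steady states as an oscillation.

\begin{definition}
A spider is a tree with at most one vertex of degree at least three. A coherent spider is a signed graph obtained from a spider by replacing each edge with two opposite arcs of equal sign.
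\end{definition}
Single vertices, paths and stars are spiders. The sign may vary from edge to edge.

\subsection{The characterization}
\begin{theo}\label{main}
The following are equivalent.
\begin{enumerate}
\item[(a)] No system in $\F(G)$ has a nonconstant periodic solution.
\item[(b)] Every system in $\F(G)$ is non-oscillatory.
\item[(c)] Every strongly connected component of $G$ is a coherent spider.
\end{enumerate}
If $G$ is itself a coherent spider, then the $\omega$-limit set of every bounded solution consists of steady states. In particular, every bounded solution converges if the steady states are isolated.
\end{theo}
Condition (c) can be checked in linear time. The proof is completed in Section IV-C.

\section{Convergence on spiders}
\subsection{Systems with a hub}
We prove more than Theorem \ref{main} requires. Consider $K$ chains, called \emph{legs}, that are attached to a scalar signal $r$:
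\begin{equation}\label{leg}
\dot y^k_j=\mu^k_j(X)\,f^k_j(y^k_{j-1},y^k_j,y^k_{j+1}),\qquad 1\le j\le m_k,\quad y^k_0:=r .
\end{equation}
Here $X$ is the full state, which ranges over an open box, and the third argument is absent for $j=m_k$. The derivatives of $f^k_j$ in its first and third arguments are positive. The signal is produced by a \emph{hub} of one of two types:
\begin{align}
\dot r&=\mu_0(X)\,f_0(r,y^1_1,\dots,y^K_1), &\partial f_0/\partial y^k_1&\ge0,\tag{S}\\
r&=f_0(y^1_1,\dots,y^K_1), &\partial f_0/\partial y^k_1&\le0.\tag{R}
\end{align}
In (S) the hub is a species, and $r$ is a component of $X$. In (R) it will be the net rate of a reaction. All functions are $C^1$, and the factors $\mu$ are positive.

\begin{theo}\label{hub}
Along every bounded solution of \eqref{leg} with a hub of type (S) or (R), the signal $r$ converges and the $\omega$-limit set consists of steady states.
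\end{theo}

\subsection{Comparison with stationary profiles}
For a nonzero vector $z$, let $s^-(z)$ be the number of sign changes after the zero entries are deleted. Let $s^+(z)$ be the largest number of sign changes obtainable by giving signs to the zero entries. Call $z$ \emph{regular} if $s^-(z)=s^+(z)$. This holds exactly when its first and last entries are nonzero and each zero entry lies between entries of strictly opposite signs. The regular vectors form an open set, on which $s^-$ is locally constant. We use the following classical result.

\begin{lemma}[Schwarz \cite{Schwarz}; see also \cite{MS}]\label{schwarz}
Let $A(t)$ be continuous and tridiagonal, with positive entries directly above and below the diagonal. Every nonzero solution of $\dot z=A(t)z$ satisfies $s^+(z(t))\le s^-(z(t'))$ for $t'<t$.
\end{lemma}

Fix a bounded solution and a leg, and drop the index $k$. It is convenient to extend the functions $f_j$ to $\R^3$. For each variable, including $r$, choose a $C^1$ map $\pi$ from $\R$ into its interval of definition, with $0<\pi'\le1$, that is the identity near the closure of its range along the solution and has bounded image. Replace $f_j(u,v,w)$ by
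\[
f_j(\pi u,\pi v,\pi w)+w-\pi w\quad(j<m),\qquad f_m(\pi u,\pi v)+w\quad(j=m),
\]
and put $y_{m+1}\equiv0$. The dynamics near the closure of the solution are unchanged. The derivatives in $u$ and $w$ are positive everywhere, and each $f_j(u,v,\cdot)$ maps $\R$ onto $\R$.

Every pair $(\xi_0,\xi_1)\in\R^2$ now determines a \emph{profile} $\xi=(\xi_0,\dots,\xi_{m+1})$ through
\[
f_j(\xi_{j-1},\xi_j,\xi_{j+1})=0,\qquad j=1,\dots,m .
\]
The profile depends continuously on the pair. Define
\[
\delta_\xi=(r-\xi_0,\ y_1-\xi_1,\ \dots,\ y_m-\xi_m,\ -\xi_{m+1}),
\]
omitting the last entry if it is zero. We number the entries from $0$.

\begin{lemma}\label{count}
Suppose that $r(t)\ne\xi_0$ on a time interval. Then $\delta_\xi$ is regular at all but finitely many times of this interval. If it is regular at two of these times, with the same number of sign changes, then it is regular at all times between them.
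\end{lemma}
\begin{proof}
For $1\le j\le m$ we have $\dot\delta_j=\mu_j\,[f_j(y_{j-1},y_j,y_{j+1})-f_j(\xi_{j-1},\xi_j,\xi_{j+1})]$. By the integral mean value formula, this is a combination of $\delta_{j-1},\delta_j,\delta_{j+1}$ with continuous coefficients, the first and third of which are positive. Since $\delta_0\ne0$, we may write $\dot\delta_0=b(t)\delta_0+\delta_1$ with $b$ continuous. If the constant entry $\delta_{m+1}$ is present, we may likewise write $\dot\delta_{m+1}=\delta_m+\tilde b(t)\delta_{m+1}$. So Lemma \ref{schwarz} applies. It shows that the number of sign changes never increases, and that it drops across every irregular time.
\end{proof}

The irregular vectors that we need arise as follows. Since $f_1$ increases in its third argument, $f_1(\xi_0,\xi_1,y_2)<0$ implies $y_2<\xi_2$. Therefore
\begin{equation}\label{irr}
r<\xi_0,\quad y_1=\xi_1,\quad f_1(\xi_0,y_1,y_2)<0\quad\Longrightarrow\quad\delta_\xi\text{ is not regular}.
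\end{equation}
The same holds with both inequalities reversed.

\subsection{Proof of Theorem \ref{hub}}
Let $\omega$ be the limit set of the solution, and let $M=\limsup_{t\to\infty}r(t)$.

\emph{Step 1: choice of time windows.} Suppose that $r$ does not converge. Then $r(p)<M$ for some $p\in\omega$. Choose $T_n\uparrow\infty$ with $X(T_n)\to p$, spaced so widely that
\[
M_n:=\max_{[T_n,T_{n+1}]}r\ \longrightarrow\ M .
\]
Let $t_n$ be the first time at which this maximum is attained. Along a subsequence of indices $n$, to which we restrict, $X(t_n)$ converges to some $q$. For each leg let $\bar\xi$ be the profile with $\bar\xi_0=M$ and $\bar\xi_1=y_1(q)$.

The solution starting at $p$ has $r<M$ on some interval $[0,\tau_0]$. By Lemma \ref{count} there is a $\tau\in(0,\tau_0)$ at which, for this solution, $\delta_{\bar\xi}$ is regular in every leg. Put $J_n=[T_n+\tau,T_{n+1}+\tau]$. For large $n$, the time $t_n$ is interior to $J_n$ and $r\le M_n$ on $J_n$.

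The states at both ends of $J_n$ converge to the state reached from $p$ at time $\tau$. Hence, for all large $n$ and all profiles $\xi$ in a fixed neighborhood of $\bar\xi$, the vector $\delta_\xi$ is regular at both ends of $J_n$, with the same number of sign changes. This includes the case $\bar\xi_{m+1}=0\ne\xi_{m+1}$. There $\delta_m$ has the same nonzero sign at both ends, and the same entry is appended to both vectors. By Lemma \ref{count}, such a $\delta_\xi$ is regular throughout $J_n$ provided that $\xi_0>M_n$.

\emph{Step 2: no leg pulls the hub down from its maximum.} Fix a large $n$. We claim that for all $t$ near $t_n$, in every leg,
\begin{equation}\label{key}
f_1\big(M_n,y_1(t),y_2(t)\big)\ge0 .
\end{equation}
If this fails at $t$, take $\xi_1=y_1(t)$, and take $\xi_0>M_n$ so close to $M_n$ that $f_1(\xi_0,y_1(t),y_2(t))<0$. This profile is close to $\bar\xi$. By \eqref{irr}, $\delta_\xi(t)$ is not regular, contrary to Step 1.

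\emph{Step 3: the signal converges.} Put $w=M_n-r\ge0$, and let $C$ denote various positive constants. By \eqref{key}, $\dot y^k_1\ge-Cw$ near $t_n$ for every $k$.

In case (R) this gives $\dot w\ge-Cw$. In case (S), put $u=f_0(r,y^1_1,\dots,y^K_1)$. Then $u(t_n)=0$ and $\dot u\ge\alpha(t)u-Cw$, where $\alpha=\mu_0\,\partial f_0/\partial r$ is bounded. Hence $u(t)\le C\int_t^{t_n}w$ for $t$ slightly less than $t_n$, while $w(t)=\int_t^{t_n}\mu_0u$. In both cases
\[
0\le w(t)\le C\int_t^{t_n}w(s)\,ds
\]
for $t$ slightly less than $t_n$. By Gronwall's inequality, $w$ vanishes there. This contradicts the choice of $t_n$ as the first maximum. Thus $r(t)\to M$.

\emph{Step 4: the limit set.} Suppose that $f_1(M,y_1,y_2)<0$ in some leg at a point $q\in\omega$. Take $\xi_1=y_1(q)$, and take $\xi_0>M$ so close to $M$ that $f_1(\xi_0,y_1,y_2)<0$ at $q$. Since $\dot y_1<0$ at $q$, the solution crosses the level $y_1=\xi_1$ close to $q$ at arbitrarily late times. Eventually $r<\xi_0$, so \eqref{irr} gives infinitely many irregular times. This contradicts Lemma \ref{count}. The opposite sign is excluded in the same way.

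So $r$ and all $y^k_1$ are constant along any solution in the invariant set $\omega$. If $y_{j-1}$ and $y_j$ are constant and $j<m$, then $f_j=0$ determines $y_{j+1}$, which is therefore constant too. By induction, the solution is a steady state.\hfill$\square$

\begin{remark}
On a path, any vertex can serve as the hub. Then every coordinate converges, which is Smillie's theorem. Type (R) with legs of length one contains systems of Grossberg's form \cite{Gross}.
\end{remark}

\section{Oscillation on all other graphs}
The main task is to find a periodic solution on a tree with two branch vertices. If both arcs of each edge have the same sign, every Jacobian is similar to a symmetric matrix. Linear examples and Hopf bifurcations are then unavailable. We construct the orbit first and the vector field afterwards.

\subsection{Unordered curves}
Let $\mathcal K=\{0\}\times[0,\infty)^k$. A smooth $T$-periodic curve $\gamma=(x;v)$ in $\R\times\R^k$ is \emph{unordered} if $\mathcal K$ contains no chord $\gamma(t)-\gamma(s)$ with $s\not\equiv t \pmod T$, and no tangent $\pm\dot\gamma(t)$. In other words, the difference $v(t)-v(s)$ has entries of both signs whenever $x(t)=x(s)$, and so does $\dot v$ whenever $\dot x=0$.

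This property persists under $C^1$-small perturbations. Indeed, the chords divided by the circular distance between $s$ and $t$ form, together with the tangents, a compact set disjoint from the closed cone $\mathcal K$.

\begin{lemma}\label{realize}
If $\gamma$ is unordered and $g$ is smooth and $T$-periodic, there is a smooth $F:\R^{1+k}\to\R$ such that $F(\gamma(t))=g(t)$ and $\partial F/\partial v_j>0$ everywhere for all $j$.
\end{lemma}
The proof is in the Appendix.

\subsection{A periodic solution on the double fork}
The double fork consists of two adjacent vertices $x,y$, two leaves $a,b$ attached to $x$, and two leaves $c,d$ attached to $y$. The leaves will serve as memories that distinguish successive passages of $x$, or of $y$, through the same level.

\begin{lemma}\label{fork}
There are smooth functions $x,y,a,b,c,d$ of a common period $T$, with $x$ nonconstant, such that $(x;y,a,b)$ and $(y;x,c,d)$ are unordered and
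\begin{equation}\label{leaves}
\dot a=g_a(a,x),\quad\dot b=g_b(b,x),\quad\dot c=g_c(c,y),\quad\dot d=g_d(d,y).
\end{equation}
Here each $g$ is smooth on $\R^2$, with positive derivative in its second argument.
\end{lemma}

\begin{proof}
\emph{Step 1: the planar curve.} Consider the closed polygon $p_0p_1\dots p_{17}p_0$ in the $(x,y)$-plane with vertices
\[
\begin{array}{c|ccccc}
i&0&1&2&3&4\\\hline
p_i&(8,-2)&(8,-5)&(1,-3)&(1,-7)&(-2,-7)\\
p_{i+9}&(2,-8)&(5,-8)&(3,-1)&(7,-1)&(7,2)
\end{array}
\]
\[
\begin{array}{c|cccc}
i&5&6&7&8\\\hline
p_i&(-2,1)&(6,1)&(6,0)&(2,0)\\
p_{i+9}&(-1,2)&(-1,-6)&(0,-6)&(0,-2)
\end{array}
\]
The reflection $(x,y)\mapsto(-y,-x)$ exchanges $p_i$ and $p_{i+9}$. Round each corner by a smooth convex arc within distance $1/10$ of the vertex, respecting this symmetry. Traverse the resulting curve smoothly, as follows.
\begin{itemize}
\item The straight parts of $p_0p_1$, $p_6p_7$, $p_9p_{10}$ and $p_{15}p_{16}$ each take unit time, at constant speed.
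\item There is a pause $P_1$ of duration $1$ at the point $(2,-23/7)$ of $p_1p_2$.
\item There is a pause $P_2$ of duration $3$ at the point $(26/7,-7/2)$ of $p_{10}p_{11}$.
\item Everything else takes a small total time $\varepsilon$, with nonzero velocity.
\end{itemize}
Divide the period into four consecutive closed intervals. The interval $U$ starts where $x=-3/2$ on $p_5p_6$. Next, $A$ starts where $x=11/2$ on $p_7p_8$. Then $D$ starts where $x=15/2$ on $p_{17}p_0$. Finally, $L$ starts where $x=-3/2$ on $p_3p_4$. Thus $P_1\subset D$ and $P_2\subset A$, and $L$ is the set of times at which $x\le-3/2$.

\emph{Step 2: the leaf $b$.} Let $\dot b=1-e^{-\kappa(x+3/2)}$. The mean of the right side is positive for small $\kappa>0$ and negative for large $\kappa$. Choose $\kappa>0$ so that it vanishes. Then $b$ is periodic. It decreases strictly on $L$ and increases strictly on $U\cup A\cup D$.

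\emph{Step 3: the leaf $a$.} Let $\phi>0$ be smooth with $\phi'<0$. Let $\Delta_1,\Delta_2,\Delta_3$ be the time integrals of $\phi(x)$ over $P_1$, over $P_2$, and over the straight part of $p_9p_{10}$. Choose $\phi$ so that
\begin{equation}\label{gap}
h:=(\Delta_2-\Delta_1)/2>0 .
\end{equation}
Any $\phi$ with values in $(1,2)$ will do. Put
\[
\dot a=-\phi(x)+\chi_1(x)\,\eta(a)+\lambda\,\chi_2(x),\qquad\lambda\ge0,
\]
where $\chi_1,\chi_2,\eta$ are smooth nondecreasing step functions chosen as follows.
\begin{itemize}
\item $\chi_1$ rises from $0$ to $1$ on $[11/2,6]$, and $\chi_2$ does so on $[15/2,8]$.
\item $\eta$ rises from $0$ to $\phi(6)+\Delta_1+\Delta_3+h$ on $[-\Delta_1-2h/3,\,-\Delta_1-h/3]$.
\end{itemize}
The right side has positive derivative in $x$.

Start with $a=0$ at the end of the straight part of $p_0p_1$. For bounded $\lambda$, the fast parts of the curve change $a$ by $O(\varepsilon)$. Up to this error, the values of $a$ are
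\[
\begin{array}{c|cccc}
\text{after}&P_1&p_6p_7&p_9p_{10}&P_2\\\hline
a&-\Delta_1&\Delta_3+h&h&-\Delta_1-h
\end{array}
\]
and $a$ decreases further on $p_{15}p_{16}$. At the end of the period, $a$ is negative if $\lambda=0$. It is positive if $\lambda=\lambda_0$, for a large $\lambda_0$ independent of $\varepsilon$. So some $\lambda\in(0,\lambda_0)$ makes $a$ periodic. For small $\varepsilon$ we have the following properties.
\begin{enumerate}
\item[(i)] $\dot a<0$ on $P_1$ and on $A$. Indeed, $x\le11/2$ on $P_1$ and on $A$ up to the end of $P_2$, and $\eta(a)=\chi_2(x)=0$ on the rest of $A$.
\item[(ii)] $a\ge-\Delta_1-O(\varepsilon)$ on $U$, and $a\le O(\varepsilon)$ on $D$.
\item[(iii)] On $A$, $a\ge h-O(\varepsilon)$ before $P_2$, and $a\le-\Delta_1-h+O(\varepsilon)$ after $P_2$.
\end{enumerate}
For the bound on $D$, note that $a$ solves an autonomous scalar equation on the straight part of $p_0p_1$, so it increases monotonically to $0$ there.

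\emph{Step 4: $(x;y,a,b)$ is unordered.} Let $s<t$ with $x(s)=x(t)$. If both times lie in $L$, then $b(s)>b(t)$ and $y(s)<y(t)$. Otherwise both lie in $U\cup A\cup D$, so $b(s)<b(t)$. We must then show that $y(s)>y(t)$ or $a(s)>a(t)$.
\begin{itemize}
\item If both times lie in $A$, or both in $P_1$, apply (i).
\item If both lie in $U$, or both lie in $D$ but not both in $P_1$, then $y(s)>y(t)$. This is because the vertical edges $p_6p_7$, $p_0p_1$ and $p_2p_3$ are traversed downwards, and $x$ is otherwise monotone on either side of its maximum.
\item If $s\in U$ and $t\in D$, then $y(s)\ge0>y(t)$.
\item Let $s\in U\setminus A$ and $t\in A$. If $t$ is after $P_2$, then $a(s)>a(t)$ by (ii) and (iii). If not, then $x(t)\le11/2$ and $y(t)\le0$, whereas $y(s)=1$.
\item Let $s\in A$ and $t\in D\setminus A$. If $s$ is before $P_2$, then $a(s)>a(t)$ by (ii) and (iii). Suppose that it is not. Since $x(t)\le15/2$, the time $t$ comes after $p_1$. There $y\le-3$ always, $y\le-25/7$ if $x\ge3$, and $y=-7$ if $x\le1/2$. From $P_2$ onwards, $A$ has $y>-3$ except on two stretches. One is part of $p_{10}p_{11}$, where $x\ge3$ and $y\ge-7/2$. The other lies between $p_{14}$ and $p_{17}$, where $x\le1/2$ and $y\ge-6$. In every case $y(s)>y(t)$.
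\end{itemize}
Now suppose that $\dot x=0$. On $L$ this forces $\dot y>0>\dot b$. On $A$ and $P_1$ we have $\dot a<0<\dot b$. On the rest of $U\cup D$ we have $\dot y<0<\dot b$.

\emph{Step 5: the leaves $c,d$.} The curve $(\tilde x,\tilde y)=(-y,-x)$ traverses the same rounded polygon, with the same four slow edges. Only the pauses differ. The pause on $p_1p_2$ now has duration $3$ and $\tilde x=7/2$. The pause on $p_{10}p_{11}$ has duration $1$ and lies at $(23/7,-2)$.

Condition \eqref{gap} holds if $\phi(23/7)>3\phi(7/2)$, which can be arranged because $23/7<7/2$. Apart from \eqref{gap}, Steps 2--4 used only that both pauses have $x\le 11/2$ and that $P_2$ has $y\ge-7/2$. They therefore give leaves $\tilde a,\tilde b$ such that $(\tilde x;\tilde y,\tilde a,\tilde b)$ is unordered. Take $\varepsilon$ small enough for both constructions, and put $c=-\tilde a$, $d=-\tilde b$.
\end{proof}

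\subsection{Proof of Theorem \ref{main}}
The implication (b)$\Rightarrow$(a) is immediate.

On a coherent spider, reversing the signs of suitable variables makes all arcs positive. Choose a vertex of maximal degree as a hub of type (S). Theorem \ref{hub} then gives the last assertions of Theorem \ref{main}, since limit sets are connected.

\emph{(c)$\Rightarrow$(b).} Order the strongly connected components so that arcs between them point forwards, and take a recurrent solution. Its projection on the first component is a recurrent solution of an autonomous system on a coherent spider. Its initial state is therefore a steady state, and the projection is constant. The second component is then autonomous, and the argument repeats.

\emph{(a)$\Rightarrow$(c).} Suppose that a component is not a coherent spider.

Assume first that it contains a directed cycle of length at least three, or a negative cycle of length two. The matrix with entries $\pm1$ on this cycle and $0$ elsewhere has a nonreal eigenvalue $\nu$. So does a nearby matrix $B$ having the full sign pattern of $G$; call that eigenvalue $\nu'$. The linear system with matrix $B-(\operatorname{Re}\nu')I$ belongs to $\F(G)$ and has nonconstant periodic solutions.

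Otherwise every arc of the component lies on a positive two-cycle, and the underlying undirected graph is a tree. It has two vertices $x,y$ of degree at least three. Let $z_1,\dots,z_m$, with $m\ge0$, be the vertices between them, and put $z_0=x$, $z_{m+1}=y$. Choose two further neighbors $a,b$ of $x$ and two further neighbors $c,d$ of $y$ in the tree. The only arcs among these vertices are those of the tree, and we may assume that they are positive. Let $w$ be the vector of all remaining variables.

Keep $x(t),y(t)$ from Lemma \ref{fork} as given inputs. For $u=(a,b,c,d,z,w)$, consider the forced system formed by \eqref{leaves} and
\[
\dot z_j=\Lambda(z_{j-1}-2z_j+z_{j+1})\quad(1\le j\le m),\qquad\dot w=-w .
\]
It has a periodic solution $u_0$ with $w=0$ and with the leaves of Lemma \ref{fork}. As $\Lambda\to\infty$, its component $z_j$ tends in $C^1$ to $x+\frac{j}{m+1}(y-x)$. This limit changes chords with $x(s)=x(t)$, and tangents with $\dot x=0$, only by a positive factor in one entry. The same holds with $y$ in place of $x$. Hence $(x;z_1,a,b)$ and $(y;z_m,c,d)$ are unordered for a large $\Lambda$, which we fix.

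For each arc of $G$ into a vertex of $u$ that is not yet represented, add $\pm\theta$ times its source variable to the corresponding equation, with the sign of the arc. Also add a constant vector $\beta$ to the right side, and keep $u(0)=u_0(0)$. At $(\theta,\beta)=(0,0)$ the derivative of $u(T)$ with respect to $\beta$ is block diagonal. Its blocks are positive scalars and, for $z$, the integral of the exponential of a symmetric matrix. It is therefore invertible. By the implicit function theorem, for small $\theta>0$ there is a $\beta$ for which the solution is periodic and $C^1$-close to $u_0$. Both curves remain unordered.

Let $\ell(w)$ be the signed sum of the components of $w$ that have an arc into $x$. Lemma \ref{realize}, applied with $g=\dot x-\ell(w)$, gives an equation $\dot x=F(x,z_1,a,b)+\ell(w)$ that holds along this solution. Do the same for $y$. The resulting autonomous system on $\R^n$ belongs to $\F(G)$ and has a nonconstant periodic solution.\hfill$\square$

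\section{Robust non-oscillation of BINs}
\subsection{Background on BINs}
A BIN with stoichiometry matrix $\Gamma$ has dynamics $\dot x=\Gamma R(x)$. As in \cite{AAS}, the kinetics $R$ is \emph{admissible} if each rate is a nonnegative $C^1$ function of its reactants alone, vanishes when a reactant is absent, and has nonnegative derivatives in its reactants, strictly positive in the open orthant. We call a BIN \emph{robustly non-oscillatory} if, for all admissible kinetics, its dynamics in the open orthant satisfy Definition \ref{nonosc}.

\subsection{An exact criterion for regulatory networks}
For a signed graph $G$, let $\mathcal N(G)$ be the following network. Each vertex $i$ is a protein with an active form $X_i$ and an inactive form $\bar X_i$. The reactions are
\[
\bar X_i+X_i+K_i\longrightarrow2X_i+K_i,\qquad X_i\longrightarrow\bar X_i .
\]
Here $K_i$ is the sum of the $X_j$ over the positive arcs $j\to i$ and of the $\bar X_j$ over the negative ones. Thus activation is catalyzed by the regulators and by the active protein itself.

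\begin{theo}\label{bin}
$\mathcal N(G)$ is robustly non-oscillatory if and only if every strongly connected component of $G$ is a coherent spider.
\end{theo}
\begin{proof}
On a positive stoichiometric class we have $\bar x_i=T_i-x_i$, and the equations for the $x_i$ form a system in $\F(G)$. Sufficiency follows from Theorem \ref{main}.

For necessity, take one of the periodic solutions constructed on $\R^n$ in Section IV-C. Translate it into $[1,S-1]^n$ for some large $S$, and let all totals equal $S$. Express $f_i$ in terms of the reactants of the activation reaction, by writing $x_j=S-\bar x_j$ for negative arcs. Put
\[
P_i=f_i+x_i+C(x_i+\bar x_i),\qquad Q_i=x_i+CS .
\]
Then $P_i-Q_i=f_i$ on the class. For large $C$, both functions are positive and have positive derivatives in all their arguments when these lie in $[1/2,S-1/2]$.

Choose a $C^1$ map $\pi:[0,\infty)\to[1/2,S-1/2]$ with $\pi'>0$ that is the identity on $[1,S-1]$. Choose a nondecreasing $C^1$ function $\sigma$ that vanishes only at $0$ and equals $1$ on $[1,\infty)$. Replace each argument $v$ of $P_i$ and $Q_i$ by $\pi(v)$, and multiply by $\sigma(v)$ for each such argument. The resulting rates are admissible and are unchanged along the periodic solution.
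\end{proof}

\subsection{A criterion for stoichiometric networks}
Call a reaction \emph{private} if it involves only one species. A \emph{link} between two species $A,B$ is either a reversible reaction $\alpha A\rightleftharpoons\beta B$ or an annihilation $\alpha A+\beta B\to\emptyset$, with positive integers $\alpha,\beta$. A \emph{hub reaction} is a reversible reaction among any number of species, none of which appears on both sides.

\begin{corollary}\label{stoich}
Let a BIN consist of private reactions, at most one link for each pair of species, and at most one hub reaction. Form the graph whose vertices are the species and whose edges are the links. If there is a hub reaction, add a vertex for it, joined to each of its species. Assume that this graph is a spider and that, if there is a hub reaction, every species has degree at most two. Then, for all admissible kinetics, every solution confined to a compact subset of the open orthant approaches the set of steady states. In particular, the BIN is robustly non-oscillatory.
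\end{corollary}
\begin{proof}
Private reactions affect only the diagonal of the Jacobian. A link contributes two opposite arcs of equal sign. If there is no hub reaction, Theorem \ref{main} applies.

Otherwise, let $r$ be the forward rate of the hub reaction minus its backward rate. A species of this reaction, with concentration $x$ and net stoichiometric coefficient $\gamma\ne0$, starts a leg. Put $y_1=\operatorname{sign}(\gamma)\,x$. Then $\dot y_1$ contains the term $|\gamma|r$, and $\partial r/\partial y_1<0$. Change signs further along each leg to make its links positive. The system is now \eqref{leg} with a hub of type (R), and Theorem \ref{hub} applies.
\end{proof}

\section{Biochemical examples}
\subsection{Binding of self-regulated species}
In network \eqref{ex}, the binding reaction is a hub and all other reactions are private. By Corollary \ref{stoich} the network is robustly non-oscillatory. The same holds if we attach chains $X_i\rightleftharpoons X_i'\rightleftharpoons X_i''\rightleftharpoons\cdots$ with arbitrary private reactions in each compartment.

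Choose mass-action constants so that the private reactions of \eqref{ex} contribute $-(x_i-1)(x_i-2)(x_i-3)$ to $\dot x_i$. For slow binding and unbinding there are $27$ hyperbolic steady states near $\{1,2,3\}^3$. Eight are stable, and the one near $(2,2,2)$ is repelling. The second additive compound is unstable there, so no criterion based on its stability can apply. This is a robustly non-oscillatory multistable network of the kind asked for in \cite{AAS}.

\subsection{A self-regulated factor with several partners}
Let $X$ have arbitrary private reactions, and let it be sequestered by partners through $X+P_i\rightleftharpoons C_i$, for $i=1,\dots,K$. After eliminating $P_i$ by its conservation law, the interaction graph on $X,C_1,\dots,C_K$ is a star with positive arcs. By Theorem \ref{main}, no number of partners and no choice of admissible kinetics can produce oscillation. Smillie's theorem covers $K\le2$.

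\section{Discussion}
With self-regulation unrestricted, an interaction graph precludes oscillation exactly when its strongly connected components are coherent spiders. No criterion that uses only this graph can certify more. The periodic solutions on other trees are not attracting, by \cite{Hirsch}, and cannot be detected by looking for imaginary eigenvalues.

Three questions are not settled here. First, for a spider with a continuum of steady states, we proved that the hub converges and that the solution approaches that set, but not that it converges to a single point. Second, if all diagonal entries of the Jacobian are required to be negative, condition (c) remains sufficient but is no longer necessary: Bendixson's criterion then covers the negative two-cycle. Third, for general stoichiometric networks Corollary \ref{stoich} is only a sufficient condition.

\appendix[Proof of Lemma \ref{realize}]
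Since $0\in\mathcal K$, the curve $\gamma$ is embedded. For each $t$ there is a covector $n$ with positive $v$-components such that $n\cdot\dot\gamma(t)=\dot g(t)$. If $\dot x(t)\ne0$, adjust its first component. If $\dot x(t)=0$, use the fact that $\dot v(t)$ has entries of both signs. Such covectors can be chosen smoothly near each $t$, and the conditions on them are convex. A partition of unity therefore gives a smooth periodic choice $n(t)$.

On a tubular neighborhood of the curve, define
\[
F_1(\gamma(t)+\nu)=g(t)+n(t)\cdot\nu,\qquad\nu\perp\dot\gamma(t).
\]
Its gradient on the curve is $n(t)$. Hence there are $c,\rho>0$ such that, for all large $C$, the gradient of $F_1$ lies in $B_C=[-C,C]\times[c,C]^k$ within distance $\rho$ of the curve. Put $q(z)=\min_{p\in B_C}p\cdot z$. This function is Lipschitz and superadditive.

Let $N$ be the closed $\eta$-neighborhood of the curve, with $\eta\le\rho/8$. We claim that, for suitable $C$ and $\eta$,
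\begin{equation}\label{mcs}
F_1(z)-F_1(z')\ge q(z-z')\qquad\text{for all }z,z'\in N .
\end{equation}
If $|z-z'|\le\rho/2$, this follows from the mean value theorem. The chords of $\gamma$ of length at least $\rho/4$ form a compact set disjoint from $\mathcal K$. On this set $q\to-\infty$ uniformly as $C\to\infty$. Fix $C$ so that $q<-2\max|g|-1$ there. Then \eqref{mcs} also holds for $|z-z'|>\rho/2$ once $\eta$ is small.

Following McShane \cite{McShane}, put
\[
F_2(z)=\max_{z'\in N}\,[F_1(z')+q(z-z')].
\]
By \eqref{mcs}, $F_2=F_1$ on $N$. By superadditivity, $F_2(z)-F_2(z')\ge q(z-z')$ for all $z,z'$. Thus $F_2$ is Lipschitz and $\partial F_2/\partial v_j\ge c$ almost everywhere.

Any mollification $F_3$ of $F_2$ satisfies $\partial F_3/\partial v_j\ge c$ everywhere. As the mollifier shrinks, $F_3\to F_1$ in $C^1$ on compact subsets of the interior of $N$. Let $\zeta$ be a smooth cutoff with values in $[0,1]$, supported in that interior and equal to $1$ near the curve. For a sufficiently narrow mollifier, $F=\zeta F_1+(1-\zeta)F_3$ has the required properties.\hfill$\square$

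\end{document}
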